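# The $k$-server problem with a fraction of a bit per request

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions can improve an online algorithm greatly, but they may be expensive to obtain. We ask what is achievable for the $k$-server problem when the algorithm receives a single bit about the future once every $1/\rho$ requests. We show that the best competitive ratio, in the worst case over $k$ and over all finite metric spaces, is $(\log\frac1\rho)^{\Theta(1)}$.

The upper bound is a reduction to the randomized $k$-server problem with only $\mathrm{poly}(1/\rho)$ servers, and it loses one factor of $\log\frac1\rho$. Together with a recently announced $O(\log^2k)$-competitive algorithm it gives the ratio $O(\log^3\frac1\rho)$. We prove a lower bound of $\Omega(\log^2\frac1\rho)$. The algorithm can be made robust against wrong bits.

## 1 Introduction

In the $k$-server problem, $k$ servers reside in a metric space. Requests to points arrive one at a time, and each must be served by moving a server to it. The goal is to minimize the total distance traveled. The problem contains caching and is a central example of a *metrical task system* (MTS). Without information about the future, the competitive ratio must grow with $k$.

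Antoniadis, Coester, Eliáš, Polak and Simon (2023) introduced *action predictions*, which recommend a state at every step. They showed how to use them in any MTS with three guarantees:

1. *Consistency:* correct predictions give a low cost.
2. *Smoothness:* the cost grows gradually with the prediction error.
3. *Robustness:* the cost is never much worse than without predictions.

They also found that caching tolerates errors exponentially better than general MTS do, and conjectured that $k$-server resembles caching in this respect. Finally, they stressed that predictions should be short, and that consulting a predictor at every step may be too costly.

This paper studies the last point: how much information about the future does a $k$-server algorithm need? For general MTS on $n$ states, $b\ge1$ bits per request still leave a ratio of $\Omega(\log n/b)$ (Emek et al., 2011). For $k$-server on general metrics, the best published bound with a constant number of bits per request is $O(\log k)$. We show that the ratio depends only polylogarithmically on the *rate* of information, however large $k$ is.

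**Predictions at rate $\rho$.** Let $0<\rho\le\frac12$. An algorithm has *rate $\rho$* if it has received $\lfloor\rho t\rfloor$ bits by the time it serves the $t$-th request. We first assume that the bits are written by an oracle that knows the input. Later we allow them to be wrong.

### 1.1 Our results

Let $\alpha(K)\ge1$ be a competitive ratio that randomized algorithms without predictions achieve whenever there are at most $K$ servers and the metric space is finite with all nonzero distances in $[1,K]$.

**Theorem 1.** *For every $\rho$, every $k$ and every finite metric space, there is a deterministic $k$-server algorithm of rate $\rho$ with competitive ratio*
$$f(\rho)=O\Big(\alpha\big(\mathrm{poly}(1/\rho)\big)\cdot\log\tfrac1\rho\Big).$$
*The hidden constants and the polynomial are absolute.*

Bubeck et al. (2018) give an $O(\log^3k\cdot\log A)$-competitive algorithm for metrics of aspect ratio $A$, so $f(\rho)=O(\log^5\frac1\rho)$. A recent preprint (OpenAI, 2026) proves the ratio $O(\log^2k)$ on every metric, which gives
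$$f(\rho)=O\big(\log^3\tfrac1\rho\big).$$
This improvement of the exponent is our only use of that preprint. For example, one bit every $\log k$ requests gives the ratio $O((\log\log k)^3)$. The ratio $O(\log k)$ is already reached with one bit every $2^{(\log k)^{1/3}}$ requests.

A polylogarithmic dependence is necessary.

**Theorem 2.** *For every $\rho$ there are $k\le\rho^{-1/4}$ and a metric space on $k+1$ points on which every algorithm of rate $\rho$, even a randomized one, has competitive ratio $\Omega(\log^2\frac1\rho)$.*

The two bounds differ by one logarithmic factor, which we have not been able to remove. The next two results concern untrusted bits.

**Theorem 3.** *Let $A$ be a $\beta$-competitive algorithm on a finite metric space of diameter $\Delta$. There is a randomized algorithm of rate $\rho$ with the following property. For every input and every offline algorithm $\mathrm{Off}$ there is an ideal bit string such that, if $\eta$ received bits differ from it, the expected cost is*
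$$O\big(\min\{f(\rho/4)\cdot\mathrm{Off}+\eta\Delta/\rho,\ \ \beta\cdot\mathrm{Opt}\}\big)$$
*plus a constant independent of the input.*

**Theorem 4.** *Let $0<\gamma\le\frac12$. Suppose the oracle sends one bit per request, and each bit is flipped independently with probability $\frac12-\gamma$. Then the ratio $f(\gamma^2/2)$, which is polylogarithmic in $1/\gamma$, is achievable on every finite metric space.*

### 1.2 Related work

Without predictions, the deterministic ratio is $k$ (Coester, Koutsoupias and Zbysiński, 2026). The randomized ratio is $\Omega(\log^2k)$ on some metrics (Bubeck, Coester and Rabani, 2023), matching the upper bound quoted above.

**Online Algorithms with Advice.** With $b$ correct bits per request, Emek et al. (2011) obtained the ratio $k^{O(1/b)}$. Böckenhauer et al. (2011) improved this to $O(\log k/b)$, and Renault and Rosén (2015) to $\lceil\lceil\log k\rceil/(b-2)\rceil$ for $b\ge3$. Better bounds are known for special metrics, such as trees, the Euclidean plane and sparse graphs; see Gupta, Kamali and López-Ortiz (2013).

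At the other extreme, Mikkelsen (2016) proved that on a finite metric space, sublinear advice is as powerful as randomization and no more. Theorems 1 and 2 describe the range between these regimes.

**Short and Infrequent Predictions.** Antoniadis, Boyar et al. (2023) studied caching with one-bit predictions. Algorithms that consult the predictor rarely were designed for caching by Im et al. (2022), for caching and MTS by Sadek and Eliáš (2024), and for metric matching by Shin and Vajanopath (2026). Those three works limit the number of predictions, whereas we limit their total length.

**Techniques.** We use several known ideas:

- Lemma 6 uses deferred acceptance with prices (Crawford and Knoer, 1981), analyzed as in the auction algorithm of Bertsekas (1988).
- Balls with exponential radii are used as in Bartal (1996). Adapting their scale to the local density is familiar from Abraham, Bartal and Neiman (2007).
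- Our hubs are maintained by a local search of the kind used for facility location.
- The derandomization follows Newman (1991) and Böckenhauer et al. (2011).
- Repeating a hard distribution (Lemma 7) and removing advice with expert algorithms (Theorem 2) both appear in Mikkelsen (2016).

### 1.3 Comparison to the setup of Antoniadis et al.

**Conversion of Predictions.** As with action predictions, our guarantees hold against any offline algorithm. The oracle needs only the next block of requests and that algorithm's configurations at the two ends of the block. The block length depends on $k$, $\rho$ and the metric space.

**Prediction Error.** Our error counts wrong bits, while theirs sums distances between configurations. The two are not comparable, and we do not address their conjecture about the latter.

**Learnability.** Our ideal bit strings are encoded messages. The results determine how much information suffices. We make no claim that these strings are easy to learn, or that the algorithms are computationally efficient.

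## 2 Preliminaries

Throughout, $(X,d)$ is a finite metric space of diameter $\Delta$. A *configuration* is a multiset of $k$ points. An algorithm is *$c$-competitive against* $\mathrm{Off}$ if its expected cost is at most $c\cdot\mathrm{Off}$ plus a constant independent of the request sequence. It is *$c$-competitive* if this holds against an optimal algorithm $\mathrm{Opt}$. Logarithms are binary.

Every algorithm can be simulated by a *lazy* one, which moves at most one server per request. In any time interval, the lazy algorithm pays at most $k\Delta$ more than the simulated one.

We use the following form of a theorem of Blum and Burch (2000).

**Combination Theorem.** *Given $N$ online algorithms for an MTS of diameter $D$, there is a randomized online algorithm whose expected cost is at most twice the smallest of their costs, plus $O(D\log(2N))$.*

## 3 Polylogarithmic Rate Dependence for $k$-Server

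The main work is to handle one long block of requests.

**Proposition 5.** *Fix $\rho$, $k$ and $X$. For all sufficiently large $n$ there is a deterministic algorithm with the following property. For any configurations $C,C'$ and any $n$ requests, there is a message of at most $\rho n$ bits that specifies $C$ and $C'$. Given this message at the outset, the algorithm starts in $C$, serves the requests online, and ends in $C'$. It pays at most $f(\rho)$ times the cost of the cheapest offline solution that does the same.*

The offline solution may move at every request, so the message can describe almost none of its moves. Instead, the algorithm divides the requests online into groups of size $\mathrm{poly}(1/\rho)$ and serves each group without advice. The message describes only the exchange of servers between groups.

Where offline servers are sparse, groups can be wide, so exchanges are rare. Where they are dense, exchanges may be frequent. There we can afford to set aside a few spare servers as a buffer, which lets us combine many exchanges into one shipment. We first develop the two tools that this plan needs.

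### 3.1 First warm-up: Few moves

Naming the source of a shipment could take a number of bits that grows with $k$. The following lemma avoids this.

**Lemma 6.** *Suppose $N$ supplies and $N$ demands are revealed one at a time in a metric space with integer distances. Each demand must be matched, when it is revealed, to an unmatched supply revealed earlier. Suppose some such matching has total length $L$.*

*Then every supply and demand can be given a label $(a,z)$, with integers $a\geq 0$ and $0\le z<2a+2$, such that the following rule produces a perfect matching of total length at most $L+N$: a demand labeled $(a,z)$ takes the earliest unmatched supply that has label $(a,z)$ and is at distance exactly $a$.*

*Proof.* A demand $x$ may offer an integer price $p\ge0$ to any earlier supply $y$. It ranks its offers by increasing $d(x,y)+p$, breaking ties in favor of the earlier supply. A supply prefers higher prices, and breaks ties in favor of the earlier demand. As long as some demand is free, it makes its best offer not yet made. The supply holds the best offer it has received and rejects the other.

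This process terminates. Otherwise, let $Z$ be the set of demands that make infinitely many offers. Each of them eventually offers every price to every earlier supply. So from some point on, every supply that precedes a member of $Z$ is held by a member of $Z$. The given matching shows that there are at least $|Z|$ such supplies. Hence no member of $Z$ is ever free again, a contradiction.

We obtain a perfect matching and a final price $\pi(y)$ for each supply. Let $x$ be matched to $y$, and let $y'$ be any supply earlier than $x$. Since $x$ never offered $\pi(y')+1$ to $y'$,
$$d(x,y)+\pi(y)\le d(x,y')+\pi(y')+1.\tag{1}$$
If $y'$ is matched to a demand later than $x$, then $x$ never offered it $\pi(y')$ either. In that case
$$d(x,y)+\pi(y)\le d(x,y')+\pi(y'),\quad\text{with equality only if $y$ is earlier than $y'$.}\tag{2}$$
Sum (1) over all $x$, with $y'$ the partner of $x$ in the given matching. The prices cancel, so our matching has length at most $L+N$.

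Give both $x$ and $y$ the label $(a,\ \pi(y)\bmod(2a+2))$, where $a=d(x,y)$. We show by induction over the demands that the rule matches $x$ to $y$.

Any other candidate $y'$ is matched to a later demand $x'$, and $d(x,y')=d(x',y')=a$. By (2), $\pi(y')\ge\pi(y)$. The supply $y$ precedes $x'$, and $d(x',y)\le3a$. So (1), applied to $x'$ and $y$, gives $\pi(y')\le\pi(y)+2a+1$. The labels agree, so $\pi(y')=\pi(y)$. By (2), $y$ is earlier than $y'$. ∎

### 3.2 Second warm-up: Few servers

Within a group we need to control the additive constant, and to vary the number of servers. A *set request* $S$ asks for servers on all points of $S$ simultaneously.

**Lemma 7.** *Let $Y$ be a finite metric space with nonzero distances in $[1,D]$, on which $K$ servers have a randomized $\alpha$-competitive algorithm. Fix an initial configuration and a horizon $H$. Some randomized online algorithm serves every sequence of at most $H$ set requests, each of size at most $K$, at expected cost at most $\alpha\cdot\mathrm{Opt}+(\alpha+1)KD$.*

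*Proof.* Consider the finite zero-sum game between deterministic algorithms and request sequences, with payoff $\mathrm{cost}-\alpha\cdot\mathrm{Opt}$. Let $v$ be its value. By the minimax theorem, there is a distribution on sequences for which every deterministic algorithm has expected payoff at least $v$. We must show that $v\le(\alpha+1)KD$.

Replace each set request $S$ by $\lceil HKD\rceil$ passes of ordinary requests over $S$. This does not increase the offline cost. An algorithm for the expanded sequence yields one for set requests at no greater cost, as follows. If it covers $S$ at some time during the passes, we move to that configuration. If it does not, it has paid at least $HKD$, which bounds the cost of any way of serving the whole sequence.

Now concatenate independent samples of the expanded sequences. Any two configurations are within distance $KD$. So per sample, an online algorithm pays at least $\alpha\,\mathbb E[\mathrm{Opt}]+v-KD$ in expectation, and an offline algorithm pays at most $\mathbb E[\mathrm{Opt}]+KD$. As the number of samples grows, $\alpha$-competitiveness forces $v-KD\le\alpha KD$. ∎

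### 3.3 Algorithm for the general case

We describe a randomized algorithm whose random choices are known to the oracle, and derandomize it at the end. Set
$$m=2^J\ge4,\qquad Q=m^3,\qquad M=m^4,$$
where $m=\Theta(\rho^{-2})$ will be chosen later.

**Normalization.** Add $k$ requests to the points of $C$ at the beginning, and $k$ requests to the points of $C'$ at the end. These are the *terminal* requests. Denote the resulting sequence by $r_1,\dots,r_T$, and assume $T\ge km$.

Fix a cheapest offline solution, the *reference*. We may assume that it moves a server only to serve the current request, and that each server serves one initial and one final terminal request. A *link* is a pair $(s,t)$ of consecutive times at which the same reference server is used. Its length is $d(r_s,r_t)$. Between the two times, the server waits at $r_s$.

Let $\mathrm{Ref}$ be the cost of the reference. If $\mathrm{Ref}=0$, the message says so and no server moves. Otherwise the message gives a power of two $\delta\in[\mathrm{Ref}/T,\,2\mathrm{Ref}/T)$, and we replace $d$ by the metric $\lceil d/\delta\rceil$. Distances are now integers, and the links have total length at most $2T$. It suffices to achieve cost $O(\alpha JT)$ in this metric, where $\alpha=\alpha(m^{13})$.

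**Hubs.** For every *scale* $j\in\{0,\dots,J\}$ the oracle maintains a set of open *hubs*, initially empty. Write $R=2^j$. For a hub $h$ and a point $x$, let
$$\psi_h(x)=\min\{R,\ \max\{0,\ d(x,h)-3R\}\}.$$
Let $\psi(x)$ be the minimum of $\psi_h(x)$ over the open hubs of this scale, or $R$ if there are none. For a reference server $i$, let $\psi(i)$ be the value at its current position.

Each reference server with $\psi(i)<R$ is *owned* by one hub attaining the minimum. The owner is chosen anew only when $i$ serves a request, when a new hub decreases $\psi(i)$, or when its owner closes.

In step $t$, the reference first serves $r_t$. Then the following rules are applied until neither applies.

- **Open.** If $\sum_{i:\,d(i,r_t)\le3R}\psi(i)\ge2QR$, open a hub at $r_t$.
- **Close.** If a hub owns fewer than $Q$ servers, close it.

The hubs depend only on the reference.

**Levels.** For each scale the algorithm draws one uniform threshold $u_j\in\{1,\dots,R\}$. A point $x$ is currently *light* at scale $j$ if $\psi(x)\ge u_j$, and *heavy* otherwise. Thus $x$ is light with probability $\psi(x)/R$, and a heavy point has an open hub within distance $4R$.

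The *level* of a non-terminal request $r_t$ is the largest scale at which it is light after the hub updates of step $t$. If there is no such scale, its level is $-1$.

**Pieces.** The algorithm partitions the requests of each level $j\ge0$ separately. When such a request $r_t$ arrives, it does the following.

1. Make $r_t$ a living *center*. Its ball has radius $\min\{R,E_t\}$, where $E_t$ is exponential with rate $\lambda=(2\ln M)/R$.
2. Let $r_t$ join the oldest living center of level $j$ whose ball contains it. Its own ball does.
3. Kill each living center of level $j$ within distance $2R$ of $r_t$ independently with probability $1/M$.

The first $M^2$ requests that join a center form a *piece*. Any further request that joins it is a piece by itself, and so is each request of level $-1$. A piece of level $j$ has diameter at most $2^{j+1}$.

**Groups.** Every request belongs to one *group* $g$. The group has a *base* $c_g$ and a radius $D_g$, and all its requests lie within $D_g$ of $c_g$.

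Each piece of level $J$ is a group, with its first request as base and $D_g=2m$. Each terminal request is a group, with itself as base and $D_g=1$. We call these groups *exact*.

All other groups are *buffered*. Every open hub of scale $j$ has one *current* buffered group, based at the hub, with $D_g=5\cdot2^j$. After the hub updates of step $t$, we proceed as follows.

1. The current group of each hub that has closed is *sealed*.
2. A link $(s,t')$ is *pending* in $g$ if $s<t\le t'$, the request $r_s$ is in $g$, and $r_{t'}$ is in the same piece as $r_s$. Every sealed group with fewer than $Q$ pending links is *dissolved*.
3. Suppose $r_t$ has level $j-1<J$. If its piece is attached to a group that is not dissolved, $r_t$ joins that group. Otherwise, the piece is attached to the current group of the nearest open hub of scale $j$, and $r_t$ joins that group. After its $M$-th attachment a group is sealed, and its hub gets a new current group.

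In step 3 the request is heavy at scale $j$, so the hub is within $4\cdot2^j$ of it. This justifies the value of $D_g$. Every group has at most $M^3=m^{12}$ requests. We ignore groups without requests.

**What the algorithm is told.** The message says when hubs open. Closings and dissolutions are reported only on demand.

At each scale, the algorithm asks whether the hub nearest to $r_t$, among those not known to be closed, is still open. It repeats this until the answer is yes or no hub remains. Ties between hubs are broken by age. It also asks whether the group of the piece of $r_t$ has been dissolved, unless it already knows this. The answers determine the level, piece and group of $r_t$.

**Shipments.** Servers travel between groups in *shipments* of size at most $m$. A shipment departs from the base of a group just after one of that group's requests. It arrives at the base of a group just before a later request, which belongs to the receiving group. We call the instants just before and just after a request *moments*.

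The message lists the departures and arrivals with their sizes and labels. Departing servers wait at the base. For each size separately, the algorithm matches arrivals to waiting departures by the rule of Lemma 6.

The *stock* $\kappa_g$ is the number of servers currently in $g$. The message also gives the total number $K_g$ of servers that will arrive at $g$. Each initial terminal group starts with one server, and terminal groups need no further algorithm.

**Serving a group.** Let $Y$ consist of the ball of radius $D_g$ around $c_g$, together with $K=K_g$ dummy points $z_1,\dots,z_K$. Each dummy is at distance $2D_g$ from every other point. Run the algorithm of Lemma 7 on $Y$, with horizon $2T$ and $K$ virtual servers that start on the dummies. For each request $r_t$ of $g$, issue two set requests:

- after the arrivals, $\{r_t,z_1,\dots,z_{K-\kappa_g}\}$;
- then $\{z_1,\dots,z_{K-\kappa'_g}\}$, where $\kappa_g'$ is the stock after the departures.

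Map the dummies to $c_g$. This does not increase distances. The real servers of $g$ occupy the image of the virtual configuration, with $K-\kappa_g$ copies of $c_g$ removed.

Removing common points from two configurations does not increase their matching distance. So the real servers pay at most what the virtual servers pay. The first set request puts a real server on $r_t$, and the second brings the departing servers to $c_g$.

### 3.4 Competitive analysis

We show that few links join different groups, then find spare servers, and finally construct the shipments.

**Lemma 8.** *At each scale $j$, with $R=2^j$:*

1. *at most $3T/(QR)$ hubs are opened;*
2. *the total variation of $\psi(i)$ over time, summed over all reference servers $i$, is at most $11T$;*
3. *an owner is chosen at most $10T$ times;*
4. *at the end of step $t$, the expected number of light reference servers within distance $3R$ of $r_t$ is less than $2Q$.*

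*Proof.* Let $\Psi=\sum_i\psi(i)$. Initially $\Psi=kR\le T$. Since $\psi$ is 1-Lipschitz, moves increase the values $\psi(i)$ by at most $2T$ in total. An opening decreases $\Psi$ by at least $2QR$. A closing changes $\psi$ only for the servers that the hub owned, so it increases $\Psi$ by less than $QR$.

If $h$ hubs are opened, then $2QRh\le3T+QRh$. This proves (1), and also shows that the rules terminate.

The increases of the values $\psi(i)$ sum to at most $2T+QRh\le5T$, so the decreases sum to at most $6T$. This proves (2).

Owners are chosen at most $T$ times because of requests, and at most $Qh\le3T$ times because of closings. They are chosen at most $6T$ times because of openings, as each such choice comes with a decrease of at least 1. This proves (3).

Finally, (4) holds because the opening rule does not apply at the end of the step. ∎

Call a link *cut* if its two requests lie in different groups $g,g'$, and give it the *weight* $D_g+D_{g'}$.

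**Lemma 9.** *There are at most $7T/Q$ buffered groups. In expectation, the cut links have total weight $O(JT)$, and $O(JT/m)$ of them have an end in an exact group.*

*Proof.* There is one buffered group per hub, and one more for every $M$ attachments. By Lemma 8, this gives at most $6T/Q+T/M\le7T/Q$ groups.

At most $2k\le2T/m$ links have a terminal end. Each has weight $O(m)$, so we may ignore them. Any other cut link has weight $O(2^j)$, where $j$ is the larger level of its ends. We first count the links whose ends lie in different pieces.

*Changes of level.* Call a link $(s,t)$ *$j$-unstable* if its server changes between light and heavy at scale $j$ between the end of step $s$ and the end of step $t$. By Lemma 8(2), the expected number of such links is at most $11T/2^j$. If the ends of a link have different levels, the link is $j$-unstable for the larger level $j$.

*Links within a level.* Fix the thresholds. Let $e=(s,t)$ be a link that has both ends at level $j\ge0$ and is not $j$-unstable. Let $n_e$ be the number of level-$j$ requests at times in $[s,t)$ within distance $3R$ of $r_s$. We claim that
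$$\Pr[r_s\text{ and }r_t\text{ join different centers}]\le\lambda\,d(r_s,r_t)+\frac{2+n_e}{M}.\tag{3}$$

Consider the centers that are alive when $r_s$ joins, including $r_s$ itself. This set is independent of the radii. Requests within $R$ of a given point are within $2R$ of each other. So the $i$-th most recent of them is alive with probability at most $(1-1/M)^{i-1}$. In expectation, therefore, at most $2M$ living centers are within $R$ of $r_s$ or $r_t$. Each has $E\ge R$ with probability $M^{-2}$. So, except with probability $2/M$, none of their radii is truncated.

Let $c$ be the oldest living center whose ball contains $r_s$ or $r_t$. By memorylessness, the probability that its exponential variable fails to reach the farther of the two points is at most $\lambda\,d(r_s,r_t)$. Outside these two bad events, the ball of $c$ contains both points, and $r_s$ joins $c$.

The center $c$ can be killed before time $t$ only by requests counted in $n_e$. This happens with probability at most $n_e/M$. If $c$ survives, then $r_t$ also joins $c$, because no older living ball contains it. This proves (3).

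The server of $e$ is light at the end of every step in $[s,t)$. By Lemma 8(4), the sum of $n_e$ over these links has expectation at most $2QT$.

A center risks being killed each time a request joins it. So the expected number of requests that join it after its first $M^2$ is at most $M(1-1/M)^{M^2}\le1/M$. Such requests affect at most $2T/M$ links in expectation.

Let $L_j$ be the total length of the links with both ends at level $j$, so that $\sum_jL_j\le2T$. Recall that $Q/M=1/m\le2^{-j}$ and $\lambda=O(J/2^j)$. Combining the estimates, the expected number of links with larger level $j$ and ends in different pieces is
$$O\big((T+J\,\mathbb E[L_j])/2^j\big).$$
For $j=-1$ this bound is trivial. Multiplying by $2^j$ and summing gives weight $O(JT)$. The case $j=J$ gives the bound for exact groups.

*Dissolutions.* A cut link with both ends in one piece was pending in a buffered group when that group was dissolved. Each group contributes fewer than $Q$ such links. Their total weight is at most
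$$O\Big(\sum_{j=0}^J\frac{3T}{Q2^j}\cdot Q2^j+\frac TM\cdot Qm\Big)=O(JT).\qquad∎$$

Next we modify the reference so that every buffered group has $2m$ *spare* servers for its entire life. We describe the new solution by *legs*. A leg is a trip of one server from a moment just after a request to a moment just before a later request.

**Lemma 10.** *For every outcome of the random choices, there is a set of legs with the following properties.*

1. *One leg ends at each request other than the first $k$, and one leg starts at each request other than the last $k$.*
2. *In addition, $2m$ legs end at the base of each buffered group just before its first request, and $2m$ legs start there just after its last request. Legs have no other endpoints.*
3. *All but $O(JT/m^2)$ legs are links, and the total length of the legs is $O(T)$.*

*Proof.* A link $(s,t)$ is *idle* at time $\tau$ if $s<\tau<t$. We regard it as located at $r_s$. Let $g$ be a buffered group, with first request at time $a_g$ and last request at time $b_g$.

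*Donors.* For each $\tau\in[a_g,b_g]$ we define the links that are *eligible* for $g$. If $g$ is current when $r_\tau$ is assigned, these are the idle links whose servers are owned by its hub. Otherwise they are the idle links pending in $g$.

In either case there are at least $Q-1$ eligible links, by the rules for closing and dissolving. All of them lie within $5m$ of $c_g$. At any time, a link is eligible for at most $J+2$ groups: one per scale, and the group in which it is pending.

At each time in $[a_g,b_g]$, choose $Q-1$ eligible links as the *donors* of $g$. Keep a donor for as long as it stays eligible. A *run* is a maximal time interval in which a given link is a donor of a given group.

Each group starts at most $2Q$ runs at its first request and at its sealing. Every other run replaces a donor whose link has ended or whose server has changed owner. By Lemmas 8(3) and 9, there are $O(JT)$ runs.

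*A flow network.* For each link $e=(s,t)$, create a directed path with nodes at the half-integer times $s+\frac12,\dots,t-\frac12$. Put one unit of supply at its first node and one unit of demand at its last.

For each buffered group $g$, create a directed path with nodes at times $a_g-\frac12,\dots,b_g+\frac12$. Put a *demand* of $2m$ at its first node and a *supply* of $2m$ at its last.

Arcs on these paths are free. Whenever a link lies within $5m$ of $c_g$, join simultaneous nodes of the two paths by *loan arcs* of cost 1, in both directions. All arcs have unlimited capacity.

Let $\theta=4/m^2$. For each run, send $\theta$ units from the link to the group just before the run, and send them back just after it. The path of a link then carries at least $1-\theta(J+2)\ge0$ units. The path of a group carries $\theta(Q-1)-2m\ge0$ units. This is a feasible flow of cost $O(JT/m^2)$.

By integrality of minimum-cost flows, there is an integral flow of cost $F=O(JT/m^2)$. Decompose it into paths, discarding cycles. Let each path define a leg directly from its supply to its demand.

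No path goes backward in time. A path without loan arcs is an original link, so at most $F$ legs are new. The length of a leg is at most $5m$ times the number of its loan arcs, plus the length of the link at whose demand it ends, if any. The total length is thus at most $2T+5mF=O(T)$. ∎

A leg is *internal* if it is an uncut link. Every other leg is a *transfer* from some group $g$ to some group $g'$, possibly with $g=g'$. Let $W$ be the sum of $D_g+D_{g'}$ over all transfers. By Lemmas 9 and 10:

- there are $O(T)$ transfers;
- $\mathbb E[W]=O(JT)$;
- in expectation, $O(JT/m)$ transfers have an end in an exact group.

In the solution given by the legs, a server is in $g$ from an incoming transfer until an outgoing one. Let $w_g$ be the number of servers in $g$ at a given moment, not counting the spares.

**Lemma 11.** *There is a set of shipments with the following properties.*

1. *Their expected number is $O(JT/m)$.*
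2. *The sum over shipments of size times distance between bases is at most $W+O(T)$.*
3. *For every group, $K_g$ equals the number of incoming transfers, and $\kappa_g\ge w_g$ at every moment.*

*Proof.* Sort the outgoing transfers of each group by departure time, and divide them into consecutive *bundles*. In a buffered group a bundle has $m$ transfers, except that the last may have fewer. In an exact group it has one. Divide the incoming transfers in the same way, by arrival time. The expected number of bundles is $O(JT/m)$.

Consider the transportation problem from outgoing bundles to incoming bundles. Each bundle supplies or demands its size. A pair of bundles may be used only if some transfer belongs to both, and its cost per unit is the distance between the bases.

The transfers form a feasible solution of cost at most $W+O(T)$. An optimal vertex of the transportation polytope is integral, and its support is a forest. So it uses fewer pairs than there are bundles.

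Turn each used pair into one shipment, whose size is the flow on that pair. Give it the departure and arrival moments of a transfer that belongs to both bundles. This proves (1) and (2), and preserves the total number of arrivals at each group.

Fix a group and a moment. At most one outgoing bundle contains both a transfer that has already departed and one that has not. Every other outgoing bundle has contributed equally to the departures of transfers and to those of shipments. So these two totals differ by at most $m$, and the same holds for arrivals.

In an exact group both differences are zero. In a buffered group, the $2m$ spares cover the difference until the last departures. After those, $\kappa_g=w_g=0$. This proves (3). ∎

*Proof of Proposition 5.* Use the shipments of Lemma 11, and label them by Lemma 6, separately for each size. The algorithm may pair departures with arrivals differently from Lemma 11, but this does not affect any stock. At the end, each final terminal group holds one server, so the configuration is $C'$.

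*Cost.* By Lemma 6, the shipments cost at most $W+O(T)$ plus their total size. This is $W+O(T)$.

Consider a non-terminal group $g$. It has $K_g\le m^{12}+2m\le m^{13}$, and its space $Y$ has diameter at most $10m$. So Lemma 7 applies with $\alpha=\alpha(m^{13})$. Its set requests do not depend on the random choices made by the algorithm of Lemma 7.

An offline solution in $Y$ can imitate the $w_g$ non-spare servers, and keep the others on $z_1,\dots,z_{K_g-w_g}$. This is feasible because $\kappa_g\ge w_g$. It pays for the internal legs, and at most $2D_g$ for each end of a transfer in $g$.

Moreover $\sum_gK_gD_g\le W$. So Lemma 7 bounds the expected cost of all groups by $O(\alpha)\cdot(T+\mathbb E[W])=O(\alpha JT)$.

*Message length.* An integer $x\ge0$ has a prefix-free encoding with $O(\log(2+x))=O(J+x/m)$ bits. The message has four parts.

- The opening flags and the answers to questions form a binary string of length $O(JT)$. Only $O(T/Q)$ entries report an opening, a closing or a dissolution. Encoding the gaps between these entries takes $O(JT/m)$ bits.
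- Each departure or arrival needs a time gap, a size and a label. The time gaps sum to at most $T$. By Lemma 6, the first coordinates of the labels sum to $O(W+T)$. In expectation this part takes $O(J^2T/m)$ bits.
- Each $K_g$ takes $O(J)$ bits. Every non-terminal exact group has an incoming transfer, so the expected number of groups is $O(JT/m)$.
- The values $C$, $C'$ and $\delta$ take $o(T)$ bits, since $k$ and $X$ are fixed.

*Derandomization.* By Markov's inequality, with probability at least $\frac12$ both the cost and the message length are at most four times their expectations. There are at most $|X|^T$ instances. Sample $\lceil T\log|X|\rceil+1$ independent outcomes of all the random choices. With positive probability, every instance succeeds for one of them. Fix such a list, and let the message name a successful outcome, using $o(T)$ more bits.

The message now has $O(J^2T/m)+o(T)$ bits. For $m=\Theta(\rho^{-2})$ with a large enough constant, and for large $n$, this is at most $\rho n$. In the original metric the cost is $O(\alpha JT\delta)=O(\alpha J)\cdot\mathrm{Ref}$. ∎

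**Theorem (Restated Theorem 1).** *For every $k$ and every finite metric space, there is a deterministic algorithm of rate $\rho$ with competitive ratio $f(\rho)=O(\alpha(\mathrm{poly}(1/\rho))\log\frac1\rho)$ against any offline algorithm $\mathrm{Off}$.*

*Proof.* Divide the input into blocks of a fixed length $n$ for which Proposition 5 holds. Pad the last block by repeating its last request. For each block, let $C$ and $C'$ be the configurations of $\mathrm{Off}$ at its ends, and send its message during the preceding block.

Serve the first block arbitrarily, and then move to the starting configuration of the second. This costs at most $(n+k)\Delta$. Every later block costs at most $f(\rho)$ times what $\mathrm{Off}$ pays in it. ∎

### 3.5 Lower bound

We use the following result of Bubeck, Coester and Rabani (2023). For every $K$ there are $k\le K$ and a metric space on $k+1$ points on which the randomized $k$-server ratio is $\Omega(\log^2K)$. Their spaces are shortest-path metrics of unweighted graphs, so distances are integers and at most $k$.

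**Theorem (Restated Theorem 2).** *On such a space with $K=\lfloor\rho^{-1/4}\rfloor$, every algorithm of rate $\rho$ has competitive ratio $\Omega(\log^2\frac1\rho)$.*

*Proof.* Let $A$ have rate $\rho$ and ratio $c$. We construct a randomized algorithm without predictions whose ratio is $4c+O(1)$. Identify a configuration with its *hole*, the one point without a server.

*Removing the bits.* In steps $2^i,\dots,2^{i+1}-1$, apply the Combination Theorem to the copies of $A$ that receive all possible strings of $\lfloor\rho2^{i+1}\rfloor$ bits. If $A$ is randomized, fix its random choices first. A copy that fails to serve a request is continued arbitrarily.

This gives an algorithm $B$ without predictions. On $T$ requests its expected cost is at most
$$2c\cdot\mathrm{Opt}+O\big(k(\rho T+\log(2T))\big)+\text{const}\ \le\ 2c\cdot\mathrm{Opt}+O(k\rho T)+\text{const}.\tag{4}$$

*Shortening the input.* Let $\omega(v)$ be the cheapest cost of serving the requests so far and ending with the hole at $v$. The *support* is the set of points $v$ with $\omega(v)<\omega(u)+d(u,v)$ for all $u\ne v$. It contains the minimizers of $\omega$, so it is nonempty.

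A request outside the support leaves $\omega$ unchanged. A request to a point $v$ in the support is called *effective*. It raises $\omega(v)$ by at least 1 and removes $v$ from the support. All values of $\omega$ are at most $\mathrm{Opt}+k$, so there are at most $(k+1)(\mathrm{Opt}+k)$ effective requests.

Give $B$ only the effective requests. Follow each by $2k$ passes over the points outside the new support. These passes do not change $\omega$. So the new sequence has the same optimum, and its length is $T=O(k^3(\mathrm{Opt}+k))$.

Our algorithm keeps its hole in the support, so it needs to move only on effective requests. If the hole of $B$ lies in the support at some time during the passes, we move our hole there. Otherwise $B$ moves in every pass and pays at least $2k$. This covers a detour from its hole to any point of the support and back.

We therefore pay at most twice as much as $B$. By (4), our ratio is at most $4c+O(\rho k^4)=4c+O(1)$. Hence $c=\Omega(\log^2K)$. ∎

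## 4 Robust Algorithms

Each message of Proposition 5 contains the starting configuration of its block. So the algorithm recovers from a wrong message as soon as it receives a correct one.

Call a block *good* if its message is decoded correctly, and *bad* otherwise. The first block is bad. In a bad block, the algorithm serves requests arbitrarily whenever it cannot follow the decoded instructions.

We run the algorithm lazily. A bad block of length $n\ge k$ then costs at most $n\Delta$. A maximal sequence of consecutive good blocks costs at most the bound of Proposition 5, plus $O(k\Delta)$. We charge the latter term to the preceding bad block. Thus each bad block accounts for an additional cost of $O(n\Delta)$.

*Proof of Theorem 3.* Use Proposition 5 with rate $\rho/4$. Encode each message with a binary code of length $\lfloor\rho n\rfloor$, rate at least $\frac12$ and relative distance at least $\frac1{10}$. Such codes exist by the Gilbert–Varshamov bound. The ideal string consists of these codewords, each sent during the preceding block.

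Decoding to the nearest codeword fails only if $\Omega(\rho n)$ of its bits are wrong. So there are at most $1+O(\eta/(\rho n))$ bad blocks. The cost is therefore at most
$$f(\rho/4)\cdot\mathrm{Off}+O(\eta\Delta/\rho)+O(n\Delta).$$
Finally, apply the Combination Theorem to this algorithm and $A$. The space of configurations has diameter at most $k\Delta$. ∎

*Proof of Theorem 4.* The binary symmetric channel with error probability $\frac12-\gamma$ has capacity greater than $\gamma^2$. By the noisy-channel coding theorem (Gallager, 1968), it has codes of rate $\gamma^2$ whose maximal error probability is $2^{-\Omega_\gamma(n)}$ at length $n$.

Let the $i$-th block have length $n_0+i$ for a large constant $n_0$, and use Proposition 5 with rate $\gamma^2/2$. Each encoded message fits into the preceding block. The bad blocks after the first add an expected cost of
$$\sum_i O\big((n_0+i)\Delta\big)\,2^{-\Omega_\gamma(n_0+i)},$$
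which is a constant independent of the input. ∎

## 5 Conclusion

With $\rho$ bits of information per request, the $k$-server problem behaves, up to a logarithmic factor, like the randomized problem with $\mathrm{poly}(1/\rho)$ servers. The worst-case ratio is therefore $(\log\frac1\rho)^{\Theta(1)}$, whereas general metrical task systems admit no bound that depends on the rate alone.

We conjecture that the exact order is $\log^2\frac1\rho$. The extra factor comes from Lemma 9, where the cut links weigh $O(\log\frac1\rho)$ times the offline cost. Our analysis charges these links at the full competitive ratio of the algorithm used within a group, and this may be wasteful.

It would also be interesting to make the algorithm efficient, and to replace our encoded messages by predictions that can be learned from data.
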